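\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\bz}{\mathbf z}
\newcommand{\bx}{\mathbf x}
\newcommand{\bs}{\mathbf s}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Av}{Av}

\title[Spherical average]{Sharp estimates for the spherical average relative to fractal measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d\ge3$ and $1<\alpha\le d$ we determine, up to the boundary, the range of $L^p$--$L^q$ estimates for spherical averages with respect to $\alpha$-dimensional measures. When $\alpha$ is not an integer, the range is larger than had been expected. In particular, the local spherical maximal function maps $L^p$ to $L^p(d\mu)$ for all $p>d/(d-1)$ and all $\alpha$-dimensional $\mu$ if and only if $\alpha\ge d-1+1/(d-1)$.
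\end{abstract}

\maketitle

\section{Introduction}

Let $d\sigma$ be the rotation invariant probability measure on $\Sp^{d-1}$, let $I=[1,2]$, and set
\[
\cA f(x,t)=\int_{\Sp^{d-1}}f(x-ty)\,d\sigma(y),\qquad (x,t)\in\R^d\times\R_+ .
\]
By the theorems of Stein \cite{Stein} and Bourgain \cite{B}, the associated maximal operator is bounded on $L^p$ exactly for $p>d/(d-1)$. The $L^p$ improving bounds for $\sup_{t\in I}|\cA f(\cdot,t)|$ are due to Schlag \cite{Schlag}, Schlag and Sogge \cite{SS}, and Lee \cite{Lee}. These theorems concern $d$-dimensional families of spheres. Packing problems lead to smaller families \cite{Wolff, Mitsis, O, IKSTU}, and Ham, Ko, and Lee \cite{HKL} placed all of these questions in the following setting.

\begin{defn}
A Borel measure $\nu$ on $\R^n$ is called $\alpha$-dimensional, written $\nu\in\mathfrak C^n(\alpha)$, if
$\langle\nu\rangle_\alpha:=\sup_{z,\rho}\rho^{-\alpha}\nu(\mathbb B^n(z,\rho))$ is finite.
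\end{defn}

The problem is to find the exponents for which
\begin{equation}\label{main}
\|\cA f\|_{L^q(\R^d\times I;d\nu)}\le C\langle\nu\rangle_\alpha^{1/q}\|f\|_{L^p(\R^d)}
\qquad\text{for all }\nu\in\mathfrak C^{d+1}(\alpha),
\end{equation}
where $\alpha>1$. Up to the boundary, it was solved in \cite{HKL} for $d=2$, $\alpha\ge3-\sqrt3$, and for $d\ge3$, $\alpha>d$. For $d\ge 3$ and $1<\alpha\le d$, the estimates in \cite{HKL} require
\[
p>\max\Big\{\frac{\alpha+1}{\alpha},\ \frac{d+3+2\alpha}{d-1+2\alpha}\Big\}.
\]
It was expected there that \eqref{main} can hold only if
\begin{equation}\label{expected}
p\ge\max\Big\{\frac{\alpha+1}{\alpha},\ \frac{d+\alpha}{d+\alpha-2}\Big\},
\end{equation}
so that those estimates would be sharp for $d=3$. They come from interpolation with the $L^2$ fractal Strichartz estimates of Cho, Ham, and Lee \cite{CHL}. The latter have been improved for $d\ge4$ \cite{Harris, DHL}, but their conjectured form is false for $d\ge6$ (see \cite{DHL}).

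\subsection*{The spherical average}
From now on $d\ge3$ and $1<\alpha\le d$. We write
\[
\alpha=k+a,\qquad k\in\{1,\dots,d-1\},\quad 0<a\le1 .
\]
Let $\mathcal P_d(\alpha)$ be the set of $(1/p,1/q)\in[0,1]^2$ such that $p\le q$ and
\begin{align}
\frac{j+1}p&<j+\frac{(\alpha-j)_+}q, && j=0,\dots,d-1,\label{c1}\\
\frac{d+j}p&<d+j-2+\frac{(\alpha-j)_+}q, && j=1,\dots,d.\label{c2}
\end{align}
Our main theorem settles the remaining cases of the problem for $d\ge3$, apart from boundary exponents, which we do not discuss.

\begin{thm}\label{thm}
Let $d\ge3$ and $1<\alpha\le d$. The estimate \eqref{main} holds if $(1/p,1/q)\in\mathcal P_d(\alpha)$, and it fails if $(1/p,1/q)\notin\overline{\mathcal P_d(\alpha)}$.
\end{thm}

The necessary conditions are those of \cite[Proposition 4.1]{HKL}; what is new is their sufficiency. For $p=q<\infty$ they reduce to $p>\fp_d(\alpha)$, where
\[
\fp_d(\alpha)=\begin{cases}
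1+\max\big\{\frac{1-a}{k},\ \frac1{k+1}\big\}, & 1<\alpha\le d-2,\\[1ex]
1+\max\big\{\frac{2-a}{d+k-2},\ \frac2{d+k-1}\big\}, & d-2<\alpha\le d.
\end{cases}
\]
This is strictly less than the right side of \eqref{expected} unless $a=1$. So the expectation \eqref{expected} is false for every $d\ge3$ and every non-integer $\alpha$. For instance,
\[
\fp_3(\alpha)=\max\{\tfrac{5-\alpha}2,\tfrac53\}\quad(1<\alpha\le2),\qquad
\fp_3(\alpha)=\max\{\tfrac{7-\alpha}3,\tfrac32\}\quad(2<\alpha\le3).
\]

\begin{cor}\label{cor:max}
Let $d\ge3$ and $1<\alpha\le d$. The estimate
\begin{equation}\label{max}
\big\|\sup_{t\in I}|\cA f(\cdot,t)|\big\|_{L^q(d\mu)}\le C\langle\mu\rangle_\alpha^{1/q}\|f\|_{p}
\qquad\text{for all }\mu\in\mathfrak C^d(\alpha)
\end{equation}
holds if $(1/p,1/q)\in\mathcal P_d(\alpha)$ and fails if $(1/p,1/q)\notin\overline{\mathcal P_d(\alpha)}$. In particular, it holds for all $p=q>d/(d-1)$ if and only if $\alpha\ge d-1+\frac1{d-1}$.
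\end{cor}

The same exponent governs the size of the set of spheres on which an $L^p$ function fails to be integrable.

\begin{cor}\label{cor:dim}
Let $d\ge3$ and $1<\alpha\le d$. If $p>\fp_d(\alpha)$ and $f\in L^p(\R^d)$ is Borel, then
\[
\mathcal H^\alpha\big(\{(x,t)\in \R^d\times\R_+:\cA|f|(x,t)=\infty\}\big)=0 .
\]
This is false if $1\le p<\fp_d(\alpha)$.
\end{cor}

\subsubsection*{Simplices and tangencies relative to $\nu$}
We estimate the adjoint of $\cA$ in $L^{p'}$ with $p'>2$. An integer moment is an integral over $n$-tuples of spheres. Its kernel is singular when the spheres span a thin simplex in the parameter space, and when their common intersection degenerates to a point, which we call a tangency.

The main step, Proposition \ref{tan}, shows that for $n=d-1$ and $n=d$ tangencies at scale $\delta$ are controlled by thin simplices at scale $\delta^{1/2}$. Once $n-2$ of the spheres are fixed, this becomes a question about the light cone in $\R^{3+1}$. Thus we need the estimate of \cite{CHL} only in $3+1$ dimensions, where it is sharp. In a similar way, the moments between $d-1$ and $d-1/2$ are reduced to Wolff's circular maximal theorem \cite{Wolff}. Thin simplices are then counted by projecting $\nu$ to a random $(k+1)$-dimensional subspace.

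Several ingredients have earlier sources. Expanding moments in terms of simplex volumes goes back to Drury \cite{Drury} and Christ \cite{Christ}. Intersections of several annuli were used for maximal estimates by Chang, Dosidis, and Kim \cite{CDK} and by Hickman and Jan\v car \cite{HJ}. The first entries of the two maxima in $\fp_d(\alpha)$ also appear in \cite{CDK}, as necessary conditions for uncentered maximal functions. The hyperplane analogue of our problem is the integrability of projections of Frostman measures, studied by D\k{a}browski, Orponen, and Villa \cite{DOV} and recently by Yi \cite{Yi}. The first estimate in Lemma \ref{radon} is a variant of the one in \cite{DOV}.

\subsubsection*{Organization of the paper}
Section \ref{sec2} contains the estimates for simplices, tangencies, and circles on a sphere. They are combined in Section \ref{sec3} to prove the positive results. The examples showing sharpness are given in Section \ref{sec4}.

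\section{Weighted estimates for simplices and tangencies}\label{sec2}

We represent a sphere by the point $z=(x,w)\in\R^d\times\R$ for which it is the zero set of
\[
\phi_z(y)=|y|^2-2x\cdot y+w=|y-x|^2-T(z),\qquad T(z):=|x|^2-w .
\]
The advantage of these coordinates is that $\phi_z$ is affine in $z$. Let
\[
Z=\{z:|x|\le2,\ 1/4\le T(z)\le6\},
\]
and let $\mathfrak M$ be the class of measures $\nu$ on $Z$ which have a bounded density and satisfy $\langle\nu\rangle_\alpha\le1$. We write $m=\|\nu\|$ for the total mass, so $m\lesssim1$. Implicit constants may depend on $d$, $\alpha$, and the exponents, but never on $\nu$ or on a bound for its density.

\subsection{Thin simplices}
For an $n$-tuple $\bz=(z_1,\dots,z_n)$ of points in a Euclidean space, let $V(\bz)$ be its affine span. Let $h_1\ge\dots\ge h_{n-1}$ be the singular values of the map $\lambda\mapsto\sum\lambda_iz_i$ on $\{\lambda\in\R^n:\sum\lambda_i=0\}$, and put
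\[
J(\bz)=h_1\cdots h_{n-1},\qquad h(\bz)=h_{n-1},
\]
with $J=1$ if $n=1$. Then $J$ is a constant multiple of the volume of the simplex $\bz$, $h_1\sim\diam\bz$, and
\begin{equation}\label{Jh}
J(\bz,z)\sim J(\bz)\dist(z,V(\bz)),\qquad h(\bz,z)\le\dist(z,V(\bz)).
\end{equation}
Orthogonal projections increase neither $J$ nor $h$. We also set
\[
M_\nu(\bz)=\sup_{\sigma>0}\sigma^{-1}\nu\{z:\dist(z,V(\bz))\le\sigma\}.
\]

\begin{prop}\label{flat}
Let $\nu\in\mathfrak M$.

$(i)$ If $0<u<ab$ and $1\le b\le k+u$, then
\begin{equation}\label{F1}
\int J^{-1}M_\nu^{u}\,d\nu^{k+1}\lesssim m^{k+1+u-b}.
\end{equation}

$(ii)$ If $n\in\{k,k+1\}$, $1\le b\le n-1$, and $0<v<k+1-n+\min\{1,ab\}$, then
\begin{equation}\label{F2}
\int J^{-1}h^{-v}\,d\nu^{n}\lesssim m^{n-b}.
\end{equation}
\end{prop}

We first work in $\R^{k+1}$. Let $\mu$ be a measure with bounded density on a fixed ball of $\R^{k+1}$, with $\langle\mu\rangle_\alpha\lesssim1$ and $\|\mu\|\le m$. Let $g(\omega,s)$, $(\omega,s)\in\Sp^k\times\R$, be the integral of its density over $\{z:\omega\cdot z=s\}$. Put $g_\sigma=g*\Gamma_\sigma$, where the convolution is in $s$ and $\Gamma_\sigma$ is the centered Gaussian density of variance $\sigma^2$.

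\begin{lem}\label{radon}
Let $1\le b\le r-1$ and $v_0:=k+1-r+ab>0$. Then $\|g\|_r^r\lesssim m^{r-b}$. If also $v_0<2$, then
\begin{equation}\label{heat}
\|g\|_r^r-\|g_\sigma\|_r^r\lesssim \sigma^{v_0}m^{r-b},\qquad\sigma>0 .
\end{equation}
\end{lem}

\begin{proof}
Let $g=\sum_{j\ge0}g^j$ be an inhomogeneous Littlewood--Paley decomposition in $s$. A slab of width $2^{-j}$ has $\mu$-measure $\lesssim\min\{m,2^{-aj}\}$. Hence
\[
\|g^j\|_\infty+\|g^{\le j}\|_\infty\lesssim A_j:=2^j\min\{m,2^{-aj}\}.
\]
The Fourier transform of $g(\omega,\cdot)$ is the restriction of $\widehat\mu$ to $\R\omega$. Since $\int_{|\xi|\lesssim2^j}|\widehat\mu|^2\lesssim m2^{(k+1-\alpha)j}$, we get $\|g^j\|_2^2\lesssim m2^{(1-\alpha)j}$; for $j=0$ one uses $|\widehat\mu|\le m$. As $A_j^{r-2}\le2^{(r-2)j}m^{r-1-b}2^{-a(b-1)j}$, it follows that
\begin{equation}\label{gj}
\|g^j\|_r^r\lesssim A_j^{r-2}\|g^j\|_2^2\lesssim m^{r-b}2^{-v_0j}.
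\end{equation}
This gives the first assertion.

For the second, the identity $\partial_\sigma g_\sigma=\sigma\partial_s^2g_\sigma$ yields
\begin{equation}\label{der}
-\sigma\frac{d}{d\sigma}\|g_\sigma\|_r^r=r(r-1)\int g_\sigma^{r-2}|\sigma\partial_sg_\sigma|^2 .
\end{equation}
We have $g_\sigma^{r-2}\lesssim A_j^{r-2}+|g_\sigma^{>j}|^{r-2}$, and $\|\sigma\partial_sg^j_\sigma\|\lesssim\min\{1,2^j\sigma\}\|g^j\|$ in both $L^2$ and $L^r$. By H\"older's inequality and \eqref{gj},
\[
\int g_\sigma^{r-2}|\sigma\partial_sg^j_\sigma|^2\lesssim\min\{1,2^j\sigma\}^2\,m^{r-b}2^{-v_0j}.
\]
We sum over $j$ by the triangle inequality in $L^2(g_\sigma^{r-2})$. Since $0<v_0<2$, \eqref{der} is $\lesssim\sigma^{v_0}m^{r-b}$. Integration in $\sigma$ gives \eqref{heat}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flat}]
We begin by proving both estimates with $\mu$ in place of $\nu$. The affine Blaschke--Petkantschin formula \cite[Theorem 7.2.7]{SW} states that
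\[
\int J(\bz)^{-1}\Phi(V(\bz))\,d\mu^{k+1}=c\iint g^{k+1}\Phi\,ds\,d\omega
\]
for every function $\Phi\ge0$ of hyperplanes in $\R^{k+1}$. As a function of the hyperplane, $M_\mu$ is twice the Hardy--Littlewood maximal function of $g$ in $s$. So the left side of \eqref{F1} is $\lesssim\|g\|_{k+1+u}^{k+1+u}$, and Lemma \ref{radon} applies.

For \eqref{F2} we lower $a$, if necessary, so that $ab<1$ and $v<v_0=k+1-n+ab<2$. Let $G$ be a standard Gaussian vector in $\R^{k+1}$. Up to a constant,
\[
\mathbb E\int_\R\prod_{i=1}^n\Gamma_\sigma(s-G\cdot z_i)\,ds
\]
is the density at $0$ of the Gaussian on $\{\sum\lambda_i=0\}$ with covariance form $|\sum\lambda_iz_i|^2+\sigma^2|\lambda|^2$. Thus it equals $c\prod_i(h_i^2+\sigma^2)^{-1/2}$. Integrating in $\bz$ and writing $G=\rho\omega$, we obtain
\[
\int\prod_{i=1}^{n-1}(h_i^2+\sigma^2)^{-1/2}d\mu^n
=c\int_0^\infty\|g_{\sigma/\rho}\|_n^n\,\rho^{k+1-n}e^{-\rho^2/2}d\rho .
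\]
By monotone convergence this remains valid for $\sigma=0$, and both sides are finite. Subtracting the two identities and using \eqref{heat}, we get
\[
\int_{h\le\sigma}J^{-1}d\mu^n\lesssim\sigma^{v_0}m^{n-b}\int_0^\infty\rho^{-ab}e^{-\rho^2/2}d\rho\lesssim\sigma^{v_0}m^{n-b}.
\]
Summation over dyadic $\sigma\lesssim1$ gives \eqref{F2} for $\mu$.

We pass to $\nu$ by the energy argument for projections (see \cite[Chapter 9]{Mattila}). Choose $\alpha'\in(k,\alpha)$ so close to $\alpha$ that the hypotheses still hold with $\alpha'-k$ in place of $a$. Let $\pi$ be the orthogonal projection of $\R^{d+1}$ onto a uniformly distributed $(k+1)$-dimensional subspace, and let
\[
U_\pi(z)=\int|\pi(z-z')|^{-\alpha'}d\nu(z').
\]
Since $\alpha'<k+1$, we have $\mathbb E|\pi z|^{-\alpha'}=c|z|^{-\alpha'}$, and so $\mathbb EU_\pi(z)\lesssim1$. Let $G_\pi=\{U_\pi\le C_0\}$, with $C_0$ so large that $\mathbb P(z\notin G_\pi)\le(10d)^{-1}$ for each $z$. The image $\mu_\pi$ of $\nu|_{G_\pi}$ under $\pi$ satisfies $\langle\mu_\pi\rangle_{\alpha'}\lesssim1$ and $\|\mu_\pi\|\le m$.

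Fix $\bz$, and choose a neighborhood $N$ of $V(\bz)$ which attains at least half of the supremum $M_\nu(\bz)$. By Markov's inequality, with probability at least $1/2$ all the $z_i$ lie in $G_\pi$ and $\nu(N\cap G_\pi)\ge\nu(N)/2$. In this event $M_{\mu_\pi}(\pi\bz)\ge M_\nu(\bz)/4$. Also $J(\pi\bz)\le J(\bz)$ and $h(\pi\bz)\le h(\bz)$. Hence each integral in \eqref{F1} and \eqref{F2} is at most a constant times the expectation of the same integral for $\mu_\pi$, which we have already estimated.
\end{proof}

\subsection{Intersections of spheres}
Let $1\le n\le d$, and let $\bz\in Z^n$ have affinely independent centers $\bx=(x_1,\dots,x_n)$. Other tuples form a null set and will be ignored. Let $E\subset\R^d$ be the subspace of dimension $d-n+1$ orthogonal to $V(\bx)$. The set where $\phi_{z_1}=\dots=\phi_{z_n}$ has the form $y_*+E$ with $y_*\in V(\bx)$. On this set $\phi_z(y)=|y-y_*|^2-D$ for all $z\in V(\bz)$, with a number $D=D(\bz)$. It follows that $T(z)=D+|x-y_*|^2$ on $V(\bz)$, so
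\begin{equation}\label{D}
D(\bz)=\min_{V(\bz)}T .
\end{equation}

Suppose $D>0$. Then the spheres intersect in
\[
\Sigma(\bz)=\{y_*+R\eta:\eta\in E,\ |\eta|=1\},\qquad R=R(\bz):=D^{1/2}\lesssim1 .
\]
For $y\in\Sigma(\bz)$ the points $z_i$ lie on the graph $w=2x\cdot y-|y|^2$, which has bounded slope. Therefore
\begin{equation}\label{Jx}
J(\bx)\sim J(\bz)\qquad\text{if }D(\bz)>0 .
\end{equation}

Given another $z=(x,w)\in Z$, write the orthogonal projection of $x-y_*$ onto $E$ as $\ell\omega$, where $\ell=\ell(z)\ge0$ and $|\omega|=1$. Put $\psi(z)=\phi_z(y_*)+R^2$. The affine map $z\mapsto(x,\psi(z))$ is uniformly bi-Lipschitz and takes $V(\bz)$ to $V(\bx)\times\{0\}$. Thus, for unit vectors $\eta\in E$,
\begin{equation}\label{slice}
\phi_z(y_*+R\eta)=\psi(z)-2R\ell\,\omega\cdot\eta,\qquad \dist(z,V(\bz))\sim\ell+|\psi(z)| .
\end{equation}
If $\ell>0$ and the sphere $z$ meets $\Sigma(\bz)$, we can write $\psi(z)=2R\ell\cos\tau$ with $\tau\in[0,\pi]$. Then $\dist(z,V(\bz))\sim\ell$, and the intersection has radius $R\sin\tau$. For two such spheres $z,z'$ we set
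\[
\mathbf d(z,z')=\min_\pm|(\omega,\cos\tau)\pm(\omega',\cos\tau')| .
\]
Some point of $V(\bz,z)$ has coordinates $\pm(\ell'/\ell)(\ell\omega,\psi(z))$. Comparing these with $(\ell'\omega',\psi(z'))$, we see that
\begin{equation}\label{dd}
\dist(z',V(\bz,z))\lesssim\ell'\,\mathbf d(z,z').
\end{equation}

For $d\nu=\varrho\,dxdw\in\mathfrak M$ we define
\[
F[\nu](y)=\int\varrho(x,2x\cdot y-|y|^2)\,dx .
\]
This is a bounded function supported in a fixed ball. We denote by $\Av_\Sigma$ the average over a sphere $\Sigma$.

\begin{lem}\label{formula}
Let $1\le n\le d$, $\nu_1,\dots,\nu_n\in\mathfrak M$, and $\Psi\ge0$. Then
\begin{equation}\label{moment}
\int\Psi\prod_{i=1}^nF[\nu_i]\,dy=c_{n,d}\int_{D>0}J(\bx)^{-1}R^{d-n-1}\Av_{\Sigma(\bz)}\Psi\ d\nu_1\cdots d\nu_n .
\end{equation}
\end{lem}

\begin{proof}
Expand the left side and fix $\bx$. Write $y=y_*+R\eta$ with $y_*\in V(\bx)$ and $\eta$ a unit vector in $E$, so that $dy=\frac12R^{d-n-1}dy_*\,d(R^2)\,d\eta$. The numbers $w_i=2x_i\cdot y-|y|^2=|x_i|^2-|y_*-x_i|^2-R^2$ do not depend on $\eta$. The map $(y_*,R^2)\mapsto(w_1,\dots,w_n)$ is a bijection onto $\{D>0\}$, and its Jacobian is a constant multiple of $J(\bx)$.
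\end{proof}

\subsection{Tangency estimate}
For $\bs\in\R^n$, let $\bz+\bs$ be the tuple obtained by replacing each $w_i$ with $w_i+s_i$. The set of $\delta$-tangent $n$-tuples is
\[
\cT_\delta=\{\bz\in Z^n: D(\bz)>0,\ D(\bz+\bs)\le0\text{ for some }\bs\in[-\delta,\delta]^n\}.
\]
Adding $s$ to every $w_i$ lowers $D$ by $s$, so
\begin{equation}\label{DT}
\{0<D\le\delta\}\subset\cT_\delta .
\end{equation}

\begin{prop}\label{tan}
Let $n\in\{d-1,d\}$, $0<v<v_1\le2$, $0<\delta\le L$, and $\nu\in\mathfrak M$. Then
\begin{equation}\label{tanest}
\int_{\cT_\delta\cap\{\diam\bz\le L\}}J^{-1}d\nu^n\lesssim(\delta L)^{v/2}\int J^{-1}h^{-v_1}d\nu^n .
\end{equation}
\end{prop}

The analytic input is the following case of \cite[Theorem 3.1]{CHL}.

\begin{thm}[Cho--Ham--Lee]\label{chl}
Let $1<\beta\le3$ and $s>(5-\beta)/4$. For $\mu\in\mathfrak C^4(\beta)$ supported in the unit ball,
$\|e^{it\sqrt{-\Delta}}f\|_{L^2(d\mu)}\lesssim\langle\mu\rangle_\beta^{1/2}\|f\|_{H^s(\R^3)}$.
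\end{thm}

Let $\cE_\beta(\mu)=\iint|X-X'|^{-\beta}d\mu d\mu$. We put $Q(x,t)=|x|^2-t^2$ on $\R^3\times\R$, and
\[
B(P,P')=\zeta\cdot\zeta'-\omega\cdot\omega'\qquad\text{for }P=(\omega,\zeta),\ P'=(\omega',\zeta')\in\Sp^3\times\Sp^1 .
\]

\begin{lem}\label{cone}
Let $0<v<v_1\le2$, $\beta=1+v_1$, and $\delta>0$. For measures $\mu,\mu'$ on a fixed ball of $\R^4$,
\begin{equation}\label{cone1}
\iint_{|Q(X-X')|\le\delta}|X-X'|^{-1}d\mu\,d\mu'\lesssim\delta^{v/2}\cE_\beta(\mu)^{1/2}\cE_\beta(\mu')^{1/2}.
\end{equation}
For measures $\mu,\mu'$ on $\Sp^3\times\Sp^1$,
\begin{equation}\label{cone2}
\iint_{|B(P,P')|\le\delta,\ \omega\cdot\omega'\ge0}|P-P'|^{-1}d\mu\,d\mu'\lesssim\delta^{v/2}\cE_\beta(\mu)^{1/2}\cE_\beta(\mu')^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $\mu,\mu'$ are supported in two cubes of small fixed side length at distance $\sim1$. We claim that
\begin{equation}\label{sep}
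(\mu\times\mu')\{|Q(X-X')|\le\delta\}\lesssim\delta^{v/2}\cE_\beta(\mu)^{1/2}\cE_\beta(\mu')^{1/2}.
\end{equation}
We normalize both energies to be $1$, so both masses are $O(1)$. We may assume that $\delta$ is small and that the set meets the product of the cubes. By symmetry, $t-t'\sim1$ on this product.

Take a Schwartz function $\varphi\ge0$ on $\R^3$ with $\widehat\varphi$ compactly supported and $\varphi\ge1$ on a large ball. By Kirchhoff's formula,
\[
K(x,t)=\int e^{ix\cdot\xi}\,\frac{\sin t|\xi|}{|\xi|}\,\widehat\varphi(\delta\xi)\,d\xi
\]
is a positive multiple of $t$ times the spherical average of $\delta^{-3}\varphi(\cdot/\delta)$. So for $t\sim1$ we have $K\ge0$, and $K\gtrsim\delta^{-1}$ where $|Q|\le\delta$. Choose $s>(5-\beta)/4\ge1/2$ with $2-2s>v/2$. The dual of Theorem \ref{chl} gives
\[
\int_{|\xi|\lesssim1/\delta}|\widehat\mu(\xi,\pm|\xi|)|^2|\xi|^{-1}d\xi\lesssim\delta^{1-2s}\langle\mu\rangle_\beta\|\mu\| .
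\]
By the Cauchy--Schwarz inequality, the left side of \eqref{sep} is therefore
\begin{equation}\label{frost}
\lesssim\delta\iint K(X-X')\,d\mu\,d\mu'\lesssim\delta^{2-2s}\big(\langle\mu\rangle_\beta\|\mu\|\,\langle\mu'\rangle_\beta\|\mu'\|\big)^{1/2}.
\end{equation}

We pass to energies by a standard decomposition (cf.\ \cite{Wolff2}). Let $U=\mu*|\cdot|^{-\beta}$. The restriction $\mu_i$ of $\mu$ to $\{U\sim2^i\}$ satisfies $\langle\mu_i\rangle_\beta\lesssim2^i$ and $\|\mu_i\|\lesssim2^{-i}$. The set $\{U>1/\delta\}$ has $\mu$-measure at most $\delta$. Since $U\gtrsim\|\mu\|$ on the cube, the set $\{U<\delta\}$ has $\mu$-measure $O(\delta)$. We decompose $\mu'$ likewise and apply \eqref{frost} to the $O(\log^2(1/\delta))$ remaining pairs. This proves \eqref{sep}.

In general, for dyadic $\rho\lesssim1$ we cover $\{|X-X'|\sim\rho\}$ by products of grid cubes of side $c\rho$ at distance $\sim\rho$. Each cube occurs $O(1)$ times. By the rescaled form of \eqref{sep} and the Cauchy--Schwarz inequality, this part of the integral in \eqref{cone1} is
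\[
\lesssim\rho^{-1}(\delta\rho^{-2})^{v/2}\rho^{\beta}\cE_\beta(\mu)^{1/2}\cE_\beta(\mu')^{1/2}.
\]
The power of $\rho$ is $v_1-v>0$, so \eqref{cone1} follows.

For \eqref{cone2} we use the usual conformal map from the Einstein cylinder to Minkowski space. Let $\Omega(P)=\omega_4+\zeta_1$ and $X(P)=(\omega_1,\omega_2,\omega_3,\zeta_2)/\Omega(P)$. Then $X$ is a diffeomorphism of $\{\Omega>0\}$ onto $\R^4$, and a computation gives
\[
Q(X(P)-X(P'))=\frac{2B(P,P')}{\Omega(P)\Omega(P')}.
\]
If $\omega\cdot\omega'\ge0$, some rotation in $SO(4)\times SO(2)$ moves both $P$ and $P'$ into $\{\Omega>1/2\}$. By compactness finitely many rotations suffice. Since $X$ is bi-Lipschitz on $\{\Omega\ge1/2\}$, \eqref{cone2} follows from \eqref{cone1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tan}]
Since $h\lesssim1$, we may assume that $\delta$ is small. Let $\bz\in\cT_\delta$ have diameter at most $L$, and let $y\in\Sigma(\bz)$. By \eqref{D} there is $\lambda$ with $\sum\lambda_i=1$ and $T(\sum\lambda_iz_i)\le\delta\Lambda$, where $\Lambda=\sum|\lambda_i|\ge1$. The sphere $\sum\lambda_iz_i$ contains $y$, so
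\begin{equation}\label{dep}
\Big|\sum\lambda_i(x_i-y)\Big|^2\le\delta\Lambda .
\end{equation}
Since $|x_i-y|\sim1$ and $\delta\Lambda\ll\Lambda^2$, the two largest of the $|\lambda_i|$ are both $\sim\Lambda$. By the symmetry of the integral we may assume that they are the last two. Moreover $1\lesssim|x_1-y|\le(\delta\Lambda)^{1/2}+L\Lambda$, which gives $\Lambda\gtrsim1/L$. Hence
\begin{equation}\label{lam}
\delta\Lambda\,|\lambda_{n-1}\lambda_n|^{-1}\lesssim\delta L .
\end{equation}
We will use the following inequality for scalars $A,A'$ and vectors $N,N'$:
\begin{equation}\label{elem}
2|AA'|\big(|N||N'|-|N\cdot N'|\big)\le|AN+A'N'|^2 .
\end{equation}
Also, if $\varsigma=\pm1$ satisfies $\varsigma N\cdot N'\ge0$, then
\begin{equation}\label{elem2}
\big||N|-\varsigma|N'|\big|\le\sqrt2\,|N-N'| .
\end{equation}

If $n=2$, then $d=3$. Take $N=x_1-y$ and $N'=x_2-y$, whose lengths are the radii, and put $X=(x_1,|N|)$ and $X'=(x_2,\varsigma|N'|)$. Then
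\[
|Q(X-X')|=2(|N||N'|-|N\cdot N'|)\lesssim\delta L,\qquad |X-X'|\lesssim J(\bz).
\]
So \eqref{tanest} follows from \eqref{cone1}, applied to the images of $\nu$ under $z\mapsto(x,\pm T(z)^{1/2})$.

Now let $n\ge3$, and write $\bz=(\bz_0,z,z')$. We use the coordinates $(\ell,\omega,\tau)$ attached to $\Sigma(\bz_0)$. The corresponding space $E$ has dimension $d-n+3\le4$, so we regard $\omega,\omega'$ as points of $\Sp^3$. Write $y=y_*+R\eta$ and put
\[
N=\omega-(\cos\tau)\eta,\qquad N'=\omega'-(\cos\tau')\eta .
\]
Since $\omega\cdot\eta=\cos\tau$ and $\omega'\cdot\eta=\cos\tau'$, we have $|N|=\sin\tau$ and $|N'|=\sin\tau'$. The orthogonal projection onto $E\cap\eta^\perp$ sends $x_i-y$ to $0$ for $i\le n-2$, and to $\ell N$ and $\ell'N'$ for $i=n-1$ and $i=n$. By \eqref{dep}, \eqref{lam}, and \eqref{elem},
\[
|N||N'|-|N\cdot N'|\lesssim\delta L/(\ell\ell').
\]
Change the signs of $\omega'$, $\cos\tau'$, and $N'$ together, if necessary, so that $\omega\cdot\omega'\ge0$. Then choose $\varsigma$ as above and set
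\[
P=(\omega,\cos\tau,\sin\tau),\qquad P'=(\omega',\cos\tau',\varsigma\sin\tau').
\]
We have $B(P,P')=\varsigma|N||N'|-N\cdot N'$, and \eqref{elem2} gives $|P-P'|\lesssim|\omega-\omega'|\lesssim|\omega\wedge\omega'|$. By \eqref{Jx}, $J(\bz)\sim J(\bz_0)\ell\ell'|\omega\wedge\omega'|$. Thus
\begin{equation}\label{PP}
|B(P,P')|\lesssim\frac{\delta L}{\ell\ell'},\qquad J(\bz)\gtrsim J(\bz_0)\,\ell\ell'\,|P-P'| .
\end{equation}

Fix $\bz_0$. For dyadic $l\lesssim1$, let $Z_l$ be the set of $z\in Z$ whose sphere meets $\Sigma(\bz_0)$ and which satisfy $l\le\ell(z)<2l$. Let $\mu_l$ be the sum of the images of $\nu|_{Z_l}$ under the four maps $z\mapsto(\pm(\omega,\cos\tau),\pm\sin\tau)$. By \eqref{PP} and \eqref{cone2}, the integral of $J^{-1}$ over the pairs $(z,z')$ under consideration is
\[
\lesssim\frac{(\delta L)^{v/2}}{J(\bz_0)}\Big(\sum_l l^{-1-v/2}\cE_{1+v_1}(\mu_l)^{1/2}\Big)^2
\lesssim\frac{(\delta L)^{v/2}}{J(\bz_0)}\sum_l l^{-2-v_1}\cE_{1+v_1}(\mu_l).
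\]
On the other hand, \eqref{dd} and \eqref{Jh} give
\[
\frac{l^{-2-v_1}\cE_{1+v_1}(\mu_l)}{J(\bz_0)}
\lesssim\iint_{Z_l^2}\frac{d\nu(z)\,d\nu(z')}{J(\bz_0)\,l\,\dist(z',V(\bz_0,z))^{1+v_1}}
\lesssim\iint_{Z_l^2}J^{-1}h^{-v_1}d\nu\,d\nu .
\]
We sum over $l$ and integrate in $\bz_0$ to obtain \eqref{tanest}.
\end{proof}

\subsection{Circles on a two-dimensional sphere}
For the fractional moments we need the following theorem from \cite{Wolff}.

\begin{thm}[Wolff]\label{wolff}
Let $W_\delta f(t)=\sup_{x\in\R^2}\delta^{-1}\int_{||y-x|-t|\le\delta}|f(y)|\,dy$. For $p\ge3$, $\epsilon>0$, and a compact interval $I'\subset(0,\infty)$, we have $\|W_\delta f\|_{L^p(I')}\lesssim\delta^{-\epsilon}\|f\|_{L^p(\R^2)}$.
\end{thm}

For a circle $C=\{\eta\in\Sp^2:\omega\cdot\eta=\cos\tau\}$, let $K_C^\delta$ be $(\delta\sin^2\tau)^{-1}$ times the indicator function of $\{\eta\in\Sp^2:|\omega\cdot\eta-\cos\tau|\le\delta\sin^2\tau\}$. We define $\mathbf d(C,C')$ as before.

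\begin{lem}\label{circ}
Let $0<\gamma\le1/2$, $\epsilon>0$, and $0<\delta\ll1$. If $\mu$ is a finite measure on the circles with $\sin\tau\sim\theta$, then
\[
\int_{\Sp^2}\Big(\int K^\delta_C\,d\mu(C)\Big)^{1+\gamma}d\eta\lesssim\delta^{-\epsilon}\theta^{-\gamma}\int\Big(\int\frac{d\mu(C')}{\mathbf d(C,C')+\delta\theta}\Big)^\gamma d\mu(C).
\]
\end{lem}

\begin{proof}
Splitting $\mu$ into $O(1)$ parts, we may assume that the circles stay at distance $\gtrsim1$ from the north pole. Stereographic projection takes them to planar circles with bounded centers $x$ and radii $t\sim\theta$. It takes the support of $K_C^\delta$ into an annulus of width $O(\delta\theta)$. With $w=|x|^2-t^2$,
\[
\pm(\omega,\cos\tau)=(2x,w-1,w+1)/|(2x,w-1)|,
\]
and the right side is smooth in $(x,t)\in\R^3$. So $\mathbf d(C,C')\lesssim|X-X'|$, where $X=(x,t)$. We divide the centers among squares of side $\theta$, whose annuli cover boundedly overlapping regions, and rescale. It then suffices to prove, for $|x|\lesssim1$ and $t\sim1$, that the function $G(y)=\delta^{-1}\mu\{X:||y-x|-t|\lesssim\delta\}$ satisfies
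\begin{equation}\label{planar}
\int G^{1+\gamma}\lesssim\delta^{-\epsilon}\int\Big(\int\frac{d\mu(X')}{|X-X'|+\delta}\Big)^\gamma d\mu(X).
\end{equation}

Let $g(s)=\delta^{-1}\mu\{X:|t-s|\le\delta\}$. Since $\int|f|G\lesssim\int (W_{O(\delta)}f)\,g$, Theorem \ref{wolff} and duality give
\[
\int G^{1+\gamma}\lesssim\delta^{-\epsilon}\int g^{1+\gamma}\lesssim\delta^{-\epsilon}\int\big(\delta^{-1}\mu\{X':|t-t'|\le2\delta\}\big)^\gamma d\mu(X).
\]
Let $y_0$ range over a unit disc lying outside all the circles, at distance $\sim1$ from them. Inversion about $y_0$ is bi-Lipschitz near the circles, and takes the circle $X$ to one of radius $\tilde t=t/(|y_0-x|^2-t^2)\sim1$. So the last bound also holds with $\tilde t-\tilde t'$ in place of $t-t'$. Now
\[
1/\tilde t-1/\tilde t'=A_2|y_0|^2+A_1\cdot y_0+A_0,
\]
where $A_2=1/t-1/t'$ and $A_1=2x'/t'-2x/t$. Thus $|A_2|+|A_1|\gtrsim|X-X'|$. The set of $y_0$ where this function is $O(\delta)$ has area $O(\delta/|A_2|)$, being contained in an annulus or a disc of that area. If $|A_2|\ll|A_1|$, it has area $O(\delta/|A_1|)$, as one sees by differentiating in the direction of $A_1$. In either case the area is $O(\delta/|X-X'|)$. Averaging in $y_0$ and using Jensen's inequality, we get \eqref{planar}.
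\end{proof}

\section{Proofs of Theorem \ref{thm}, Corollary \ref{cor:max}, and Corollary \ref{cor:dim}}\label{sec3}

In this section we prove the positive assertions. Let $\nu\in\mathfrak M$ be supported in $Z_0=\{z\in Z:1/2\le T(z)\le5\}$, and let $\nu^s$ be its translate by $s$ in the $w$ variable. For dyadic $\delta\le1/8$ we set
\[
\nu_\delta=\frac1{2\delta}\int_{-\delta}^{\delta}\nu^s\,ds,\qquad
F_\delta(y)=F[\nu_\delta](y)=\frac{\nu\{z:|\phi_z(y)|\le\delta\}}{2\delta},
\]
and $\Delta_\delta=F_{\delta/2}-F_\delta$. Clearly
\begin{equation}\label{triv}
\|F_\delta\|_1\lesssim m,\qquad\|F_\delta\|_\infty\le m/\delta .
\end{equation}
The measure $\nu_{2\delta}$ belongs to $\mathfrak M$ and has mass $m$, and
\begin{equation}\label{shift}
\nu_\delta\le2(\nu_{2\delta})^s,\qquad|s|\le\delta .
\end{equation}

\subsection{Moment estimates}
We begin with the integer moments.

\begin{lem}\label{int}
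With $\tilde\nu$ ranging over the measures in $\mathfrak M$ of mass $m$, and $\rho$ over dyadic numbers, we have
\begin{align}
\|\Delta_\delta\|_{d-1}^{d-1}&\lesssim\sup_{\tilde\nu}\int_{\cT_{2\delta}}J^{-1}d\tilde\nu^{d-1},\label{m1}\\
\|F_\delta\|_d^d&\lesssim\sum_{\delta\le\rho\lesssim1}\rho^{-1/2}\int_{\cT_{2\rho}}J^{-1}d\nu_{2\delta}^{d}.\label{m2}
\end{align}
Moreover, for some $c_0>0$,
\begin{equation}\label{m3}
\|\Delta_\delta\|_2^2\lesssim\delta^{c_0}m .
\end{equation}
\end{lem}

\begin{proof}
The function $\Delta_\delta$ is an average of differences $F[\nu^s]-F[\nu^{s'}]$ with $|s|,|s'|\le\delta$. Let $\tilde\nu=(\nu^s+\nu^{s'})/2$. For $2\le n\le d-1$, Clarkson's inequality gives
\[
2^{-n}\|F[\nu^s]-F[\nu^{s'}]\|_n^n\le\tfrac12\|F[\nu^s]\|_n^n+\tfrac12\|F[\nu^{s'}]\|_n^n-\|F[\tilde\nu]\|_n^n .
\]
By \eqref{moment}, the right side equals
\begin{equation}\label{clark}
\int J(\bx)^{-1}\sum_{\bs\in\{s,s'\}^n}c_{\bs}\,D(\bz+\bs)_+^{(d-n-1)/2}\,d\nu^n .
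\end{equation}
Here the $c_{\bs}$ are bounded, $\sum c_{\bs}=0$, and $D_+^0$ means the indicator function of $\{D>0\}$. When $n=d-1$, the sum vanishes unless $\bz+\bs\in\cT_{2\delta}$ for some $\bs$. In view of \eqref{Jx}, this proves \eqref{m1}.

Since $\iint|z-z'|^{-\beta}d\tilde\nu d\tilde\nu\lesssim m$ for $\beta<\alpha$, the estimate \eqref{m3} for $d=3$ follows from \eqref{m1} and Proposition \ref{tan}. For $d\ge4$ we take $n=2$ in \eqref{clark}. With $\rho=|x_1-x_2|$ we have
\[
D=T(z_1)-\Big(\frac{\rho^2+T(z_1)-T(z_2)}{2\rho}\Big)^2 .
\]
If $D(\bz+\bs)>0$ for one $\bs$, then the values $D(\bz+\bs)_+$ differ from each other by $O(\min\{1,\delta/\rho\})$. So the sum in \eqref{clark} is $O((\delta/\rho)^{c_0})$ for $c_0\le1/2$. Using \eqref{Jx} again, we bound \eqref{clark} by a constant times $\delta^{c_0}\iint|z-z'|^{-1-c_0}d\tilde\nu d\tilde\nu$. This gives \eqref{m3} if $c_0<\alpha-1$.

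Finally, $\|F_\delta\|_d^d=c\int_{D>0}J(\bx)^{-1}D^{-1/2}d\nu_\delta^d$. By \eqref{DT}, the part where $D>\delta$ is bounded by the right side of \eqref{m2}. For the remaining part we use \eqref{shift} and average over $s\in[0,\delta]$. This replaces $\nu_\delta$ by $\nu_{2\delta}$, and $D^{-1/2}\chi_{(0,\delta]}(D)$ by
\[
\frac1\delta\int_0^\delta(D-s)^{-1/2}\chi_{(0,\delta]}(D-s)\,ds\lesssim\delta^{-1/2}\chi_{(0,2\delta]}(D).
\]
So \eqref{DT} applies to this part too.
\end{proof}

We next treat the fractional moments.

\begin{lem}\label{frac}
Let $\epsilon>0$. If $k\le d-3$ and $0<\gamma\le1$, then
\begin{equation}\label{m4}
\int F_\delta^{k+1+\gamma}\lesssim\delta^{-\epsilon}\int J^{-1}M_{\nu_{\delta}}^\gamma\,d\nu_{\delta}^{k+1}.
\end{equation}
If $0<\gamma\le1/2$, then
\begin{equation}\label{m5}
\int F_\delta^{d-1+\gamma}\lesssim\delta^{-\epsilon}\int_{D>0}J^{-1}\min\{h,R\}^{-\gamma-\epsilon}M_{\nu_{2\delta}}^\gamma\,d\nu_{2\delta}^{d-1}.
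\end{equation}
\end{lem}

\begin{proof}
For \eqref{m4} we apply \eqref{moment} with $n=k+1$ and $\Psi=F_\delta^\gamma$. The sphere $\Sigma(\bz)$ has dimension at least $2$. By \eqref{slice}, the proportion of it on which $|\phi_z|\le\delta$ is $O(\min\{1,\delta/(R\ell)\})$, and is zero unless $\dist(z,V(\bz))\lesssim\ell+\delta$. Hence
\[
\Av_{\Sigma(\bz)}F_\delta\lesssim\frac1R\int\frac{d\nu(z)}{\dist(z,V(\bz))+\delta}\lesssim R^{-1}\log(1/\delta)\,M_{\nu_\delta}(\bz).
\]
In the last step we used that replacing $\nu$ by $\nu_\delta$ changes the integral by a bounded factor. Since $d-k-2\ge\gamma$, \eqref{m4} follows by Jensen's inequality.

For \eqref{m5} we take $n=d-2$ and $\Psi=F_\delta^{1+\gamma}$, which gives
\begin{equation}\label{two}
\int F_\delta^{d-1+\gamma}\lesssim\int_{D>0}J(\bz)^{-1}R\,\Av_{\Sigma(\bz)}(F_\delta^{1+\gamma})\,d\nu_{2\delta}^{d-2}.
\end{equation}
Fix $\bz$. Now $\Sigma(\bz)$ is two-dimensional, and almost every sphere $z$ which meets it determines a circle $C(z)\subset\Sp^2$. Let $\delta'=c\delta$ with $c$ small. We claim that, for $y=y_*+R\eta\in\Sigma(\bz)$,
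\begin{equation}\label{thick}
F_\delta(y)\lesssim\int(R\ell)^{-1}K^{\delta'}_{C(z)}(\eta)\,d\nu_{2\delta}(z).
\end{equation}
To see this, fix $x$ with $\ell>0$ and $\omega\ne\pm\eta$. By \eqref{slice}, $\cos\tau$ is an affine function of $w$ with slope $(2R\ell)^{-1}$. So $\int(R\ell)^{-1}K^{\delta'}_{C(z)}(\eta)\,dw\gtrsim1$, and the integrand vanishes unless $|\phi_z(y)|\le\delta$. For such $w$, \eqref{shift} shows that the density of $\nu_{2\delta}$ at $(x,w)$ is at least half the density of $\nu_\delta$ at $(x,2x\cdot y-|y|^2)$. Integration in $x$ gives \eqref{thick}.

For dyadic $l,\theta\lesssim1$, let $Z_{l,\theta}$ be the set of these $z$ with $\ell\in[l,2l)$ and $\sin\tau\in[\theta,2\theta)$. Let $G_{l,\theta}(y)$ be its contribution to \eqref{thick}. For $z\in Z_{l,\theta}$, \eqref{dd} gives
\[
\int_{Z_{l,\theta}}\frac{d\nu_{2\delta}(z')}{\mathbf d(z,z')+\delta'\theta}\lesssim(\delta\theta)^{-\epsilon}\,l\,M_{\nu_{2\delta}}(\bz,z).
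\]
By H\"older's inequality, $F_\delta^{1+\gamma}\lesssim\sum_{l,\theta}(l\theta)^{-\epsilon}G_{l,\theta}^{1+\gamma}$ on $\Sigma(\bz)$. Therefore Lemma \ref{circ} yields
\[
R\Av_{\Sigma(\bz)}(F_\delta^{1+\gamma})\lesssim\sum_{l,\theta}(\delta l\theta)^{-2\epsilon}\,l^{-1}(R\theta)^{-\gamma}\int_{Z_{l,\theta}}M_{\nu_{2\delta}}(\bz,z)^\gamma\,d\nu_{2\delta}(z).
\]
On $Z_{l,\theta}$ we have $J(\bz,z)\sim J(\bz)\,l$, $h(\bz,z)\lesssim l$, and $R(\bz,z)\sim R\theta\lesssim\theta$. Inserting this in \eqref{two} and renaming $\epsilon$, we obtain \eqref{m5}.
\end{proof}

\subsection{Estimates for the adjoint operator}
In terms of $r=p'$ and $b=p'/q$, the condition $p\le q$ reads $b+1\le r$, and \eqref{c1} and \eqref{c2} read
\[
r<1+j+(\alpha-j)_+b,\qquad 2r<d+j+(\alpha-j)_+b .
\]
Minimizing over $j$, we see that \eqref{c1} and \eqref{c2} together say $r<r_*(b)$, where
\[
r_*(b)=\begin{cases}
\min\{1+\alpha b,\ \frac12(d+1+(\alpha-1)b)\},&0\le b\le1,\\[.5ex]
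\min\{1+\kappa,\ \frac12(d+\kappa)\},\quad\kappa=k+\min\{1,ab\},&b\ge1 .
\end{cases}
\]
If $k\le d-3$, the first entries give the minima. If $k\ge d-2$, the second entries give them for $b\ge b_0:=(d-1)/(\alpha+1)$, and $r_*(b_0)=d-b_0$. Note also that $r_*(1)>2$.

\begin{prop}\label{dual}
If $b>0$ and $b+1<r<r_*(b)$, then $\sup_\delta\|F_\delta\|_r^r\lesssim m^{r-b}$.
\end{prop}

\begin{proof}
Let $\cW$ be the set of $(b,r)\in[0,\infty)\times[1,\infty)$ such that
\[
\|\Delta_\delta\|_r^r\lesssim_\epsilon\delta^{-\epsilon}m^{r-b}\qquad\text{for every }\epsilon>0,
\]
uniformly in $\nu$ and $\delta$. By H\"older's inequality $\cW$ is convex, and it is stable under increasing $b$ and decreasing $r$. By \eqref{triv} it contains $(0,1)$. At an interior point of $\cW$, interpolation with \eqref{m3} improves $\delta^{-\epsilon}$ to a positive power of $\delta$. Summing over $\delta$ and using \eqref{triv} for $F_{1/8}$, we get the desired bound at such a point.

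The convex sets $\cW$ and $\overline{\cW}$ have the same interior. By the description of $r_*$, it is therefore enough to show that
\begin{align}
(b,r_*(b))&\in\overline{\cW}&&\text{if }1\le b\le1/a\text{ and }b+1<r_*(b),\label{goal1}\\
(b_0,d-b_0)&\in\overline{\cW}&&\text{if }k\ge d-2.\label{goal2}
\end{align}

\emph{Proof of \eqref{goal1} for $k\le d-3$.} Here $r_*(b)=k+1+ab$. For $\gamma<ab$ close to $ab$ we have $b\le k+\gamma$. So \eqref{m4} and \eqref{F1} give $(b,k+1+\gamma)\in\cW$.

\emph{Proof of \eqref{goal1} for $k=d-2$.} Here $r_*(b)=d-1+ab/2$. Take $\gamma<ab/2$ so close to $ab/2$ that $b\le d-2+\gamma$. Then $b<2(d-2)$. Put $b_2=\min\{b,d-2\}$, and define $\vartheta\in(0,1/2]$ and $b_1\ge b$ by
\[
(1-\vartheta)b_2=\vartheta b_1=b/2 .
\]
Let $u=\gamma/\vartheta$ and $v=(\gamma+\epsilon)/(1-\vartheta)$. For small $\epsilon$ we have $u<ab_1$ and $v<ab_2\le1$. We also have $b_1\le d-2+u$. Indeed, $b_1=b$ if $b\le d-2$, and otherwise
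\[
\vartheta(d-2+u)=d-2-b/2+\gamma\ge b/2=\vartheta b_1 .
\]
By \eqref{DT} and Proposition \ref{tan} with $L\sim1$, followed by \eqref{F2}, we have
\[
\int_{0<R\le\rho}J^{-1}d\nu_{2\delta}^{d-1}\lesssim\rho^{v'}m^{d-1-b_2},\qquad v<v'<ab_2 .
\]
Combining this with \eqref{F2}, and applying \eqref{F1}, we obtain
\[
\int_{D>0}\frac{\min\{h,R\}^{-v}}{J}\,d\nu_{2\delta}^{d-1}\lesssim m^{d-1-b_2},\qquad
\int\frac{M_{\nu_{2\delta}}^u}{J}\,d\nu_{2\delta}^{d-1}\lesssim m^{d-1+u-b_1}.
\]
H\"older's inequality with weights $1-\vartheta$ and $\vartheta$ bounds the integral on the right of \eqref{m5} by a constant times $m^{d-1+\gamma-b}$. Hence $(b,d-1+\gamma)\in\cW$.

\emph{Proof of \eqref{goal1} for $k=d-1$.} Here $r_*(b)=d-\vartheta$, where $\vartheta=(1-ab)/2$. Put $b_1=\min\{b,d-2\}$, and define $b_2\ge b$ by $b=\vartheta b_1+(1-\vartheta)b_2$. Since $b+1<d-\vartheta$, we have $b_2\le d-1$. Also $ab_1\le1$ and $ab_2\le ab/(1-\vartheta)\le1$. Lemma \ref{int}, Proposition \ref{tan}, and \eqref{F2} with $n=k$ and $n=k+1$ give
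\[
\|\Delta_\delta\|_{d-1}^{d-1}\lesssim\delta^{\frac{ab_1+1}2-\epsilon}m^{d-1-b_1},\qquad
\|\Delta_\delta\|_{d}^{d}\lesssim\delta^{\frac{ab_2-1}2-\epsilon}m^{d-b_2}.
\]
We apply H\"older's inequality with weights $\vartheta$ and $1-\vartheta$. Since $ab+2\vartheta-1=0$, it follows that $(b,d-\vartheta)\in\cW$.

\emph{Proof of \eqref{goal2}.} For dyadic $\sigma\lesssim L\lesssim1$, let $S(\sigma,L)$ be the part of the integral in \eqref{m1} where $h\sim\sigma$ and $\diam\bz\sim L$. On this part $J\gtrsim L\sigma^{d-3}$, so
\[
S(\sigma,L)\lesssim m^{d-1}L^{-1}\sigma^{3-d}.
\]
Let $\sigma_*=\min\{\sigma,(\delta L)^{1/2}\}$ and $0<v<\alpha-d+2$. By \eqref{F2} with $b=1$, together with Proposition \ref{tan} when $\sigma\gg(\delta L)^{1/2}$ (which forces $L\gg\delta$), we also have
\[
S(\sigma,L)\lesssim m^{d-2}\sigma_*^{v}.
\]
Given $b\in(b_0,1)$, we can choose $v$ so that $vb=(d-1)(1-b)+\epsilon$ for some $\epsilon>0$. Since $\sigma_*^{d-1}\le\sigma^{d-3}\delta L$, the geometric mean of the two bounds with weights $1-b$ and $b$ gives
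\[
S(\sigma,L)\lesssim m^{d-1-b}\delta^{1-b}\sigma^\epsilon .
\]
Summing over $L$ and $\sigma$, we get $\|\Delta_\delta\|_{d-1}^{d-1}\lesssim m^{d-1-b}\delta^{1-b}$. By \eqref{triv}, $\|\Delta_\delta\|_{d-b}^{d-b}\lesssim m^{d-2b}$, that is, $(b,d-b)\in\cW$. Letting $b\to b_0$ completes the proof.
\end{proof}

\subsection{Estimates for the spherical average}
It suffices to consider nonnegative $f\in C_c(\R^d)$. Indeed, the estimates then extend to nonnegative lower semicontinuous $f$ by monotone convergence, and to Borel $f\in L^p$ by majorization.

\begin{proof}[Proof of Theorem \ref{thm}, sufficiency]
Let $(1/p,1/q)\in\mathcal P_d(\alpha)$, so that $1<p\le q<\infty$. Choose $q_1>q$ with $(1/p,1/q_1)\in\mathcal P_d(\alpha)$. Proposition \ref{dual} applies with $r=p'$ and $b=p'/q_1$. By \eqref{moment} with $n=1$, we have $\int\cA f\,d\nu_\delta\sim\int fF_\delta$, where $\cA f$ is regarded as a function of $z$. Letting $\delta\to0$, we obtain
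\begin{equation}\label{weak}
\int\cA f\,d\nu\lesssim\|\nu\|^{1-1/q_1}\|f\|_p .
\end{equation}
The change of variables $(x,t)\mapsto(x,|x|^2-t^2)$ is bi-Lipschitz on $\mathbb B^d(0,1)\times I$, and $\cA f$ is continuous. So, by mollification, \eqref{weak} holds for every measure $\nu$ on $\mathbb B^d(0,1)\times I$ with $\langle\nu\rangle_\alpha\le1$. Applying it to the restrictions of $\nu$ to the superlevel sets of $\cA f$, we get
\[
\|\cA f\|_{L^q(d\nu)}\lesssim\|\cA f\|_{L^{q_1,\infty}(d\nu)}\lesssim\|f\|_p .
\]
Only the values of $f$ on $\mathbb B^d(0,3)$ are involved here. Since $p\le q$, summation over a boundedly overlapping cover of $\R^d$ by unit balls gives \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:max} and \ref{cor:dim}, sufficiency]
We linearize as in \cite{HKL}. Choose a Borel function $t(x)\in I$ at which the supremum in \eqref{max} is attained. The image $\nu$ of $\mu$ under $x\mapsto(x,t(x))$ satisfies $\langle\nu\rangle_\alpha\le\langle\mu\rangle_\alpha$. So \eqref{main} implies \eqref{max}.

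For Corollary \ref{cor:dim} we may assume $p<\infty$ and, by scaling, restrict to $t\in I$. If the Borel set $\{\cA|f|=\infty\}$ had positive $\mathcal H^\alpha$-measure, then by Frostman's lemma it would carry a nonzero $\nu\in\mathfrak C^{d+1}(\alpha)$. This contradicts \eqref{main} with $q=p$.
\end{proof}

\section{Necessary conditions on $p,q$ for \eqref{main}}\label{sec4}

We use the examples of \cite[Section 4]{HKL}, in a form which also covers the two corollaries. Write $x=(x',x'')\in\R^j\times\R^{d-j}$. Let $K\subset\R^{d-j}$ be a compact set which can be covered by $N_\delta$ balls of radius $\delta$.

For $0\le j\le d-1$, let $f_\delta$ be the indicator function of the $2\delta$-neighborhood of $\{0\}\times(K+\Sp^{d-j-1})$. The sphere with center $x$ and radius $(1+|x'|^2)^{1/2}$ contains $\{0\}\times(x''+\Sp^{d-j-1})$, which has codimension $j$ in it. Thus, if $|x'|\le1$ and $\dist(x'',K)\le\delta$,
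\begin{equation}\label{ex1}
\cA f_\delta\big(x,(1+|x'|^2)^{1/2}\big)\gtrsim\delta^{j},\qquad\|f_\delta\|_p^p\lesssim N_\delta\,\delta^{j+1}.
\end{equation}

For $1\le j\le d$, let $g_\delta$ be the indicator function of $\{y:|y'|\le C\delta^2,\ \dist(y'',K)\le2\delta\}$. The sphere with center $x$ and radius $|x'|$ passes through $(0,x'')$ and is tangent there to $\{0\}\times\R^{d-j}$. Thus, if $1\le|x'|\le2$ and $\dist(x'',K)\le\delta$,
\begin{equation}\label{ex2}
\cA g_\delta(x,|x'|)\gtrsim\delta^{2(j-1)+d-j}=\delta^{d+j-2},\qquad\|g_\delta\|_p^p\lesssim N_\delta\,\delta^{d+j}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm} and Corollary \ref{cor:max}, necessity]
Since \eqref{main} implies \eqref{max}, we may assume \eqref{max}. Sums of many widely separated translates of a fixed function and a fixed measure show that $p\le q$. Next, take $K=\{0\}$ and
\[
d\mu=\delta^{(\alpha-j)_+-(d-j)}\chi_{\{|x'|\le2,\ |x''|\le\delta\}}\,dx .
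\]
A ball of radius $\rho\le1$ has $\mu$-measure $O(\rho^{\max\{\alpha,j\}})$, so $\langle\mu\rangle_\alpha\lesssim1$. The sets of $x$ in \eqref{ex1} and \eqref{ex2} have $\mu$-measure $\sim\delta^{(\alpha-j)_+}$. Letting $\delta\to0$ in \eqref{max}, we obtain \eqref{c1} and \eqref{c2} with $\le$ in place of $<$. Together with $p\le q$, these inequalities describe $\overline{\mathcal P_d(\alpha)}$.

Finally, $\fp_d(\alpha)=d/(d-1)$ exactly when $k=d-1$ and $\frac{2-a}{2d-3}\le\frac1{d-1}$, that is, when $\alpha\ge d-1+\frac1{d-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dim}, necessity]
We make one of two choices. Either $j=k+1$ and $K=\{0\}$, or $j=k$ and $K$ is a self-similar subset of a line with $\mathcal H^a(K)>0$ and $N_\delta\lesssim\delta^{-a}$. Summing over small dyadic $\delta$, put
\[
f=\sum_\delta\delta^{-j}f_\delta\quad\text{if }k\le d-3,\qquad
f=\sum_\delta\delta^{-(d+j-2)}g_\delta\quad\text{if }k\ge d-2 .
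\]
The two choices correspond to the two entries in the definition of $\fp_d(\alpha)$. By \eqref{ex1} and \eqref{ex2}, if $1\le p<\fp_d(\alpha)$, then $f\in L^p$ for at least one of them. Moreover, $\cA f(x,t)=\infty$ for some $t\in I$ whenever $x''\in K$ and $x'$ lies in the ball or the annulus above. These centers $x$ form a set of positive $\mathcal H^\alpha$-measure, and hence so do the pairs $(x,t)$.
\end{proof}

\end{document}
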